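\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Ds}{D_{\mathsf{sep}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hardness and Uncomputability of the Two-Terminal Distributed Karhunen--Lo\`eve Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sensors that observe correlated Gaussian vectors are considered. Each sends a prescribed number of linear measurements to a fusion center, which reconstructs both vectors with least mean-square error. Whether this problem, the distributed Karhunen--Lo\`eve transform (KLT), can be solved efficiently for two terminals has been open. The question is answered in the negative unless $\mathrm{P}=\mathrm{NP}$. There is an absolute constant $\gamma>0$ such that, for every rational $\rho\in(0,1)$, approximating the optimal distortion within a factor $1+\gamma\rho^2$ is NP-hard for sources whose canonical correlations all equal $\rho$. If the sensors may process blocks of independent samples, no algorithm at all approximates the limiting distortion within this factor. Two separate KLTs always come within a factor $1/(1-\rho^2)$, so the approximation threshold of both problems is $1+\Theta(\rho^2)$ as $\rho\to0$. The negative results extend to linear transmission over orthogonal noisy channels.
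\end{abstract}

\section{Introduction}

A sensor with limited bandwidth must reduce the dimension of its data before sending it to a fusion center (FC). For one sensor, the best linear reduction is the KLT, which needs only an eigen-decomposition. When the data are split between sensors that cannot communicate, each must choose its subspace with regard to what the other sends. Gastpar, Dragotti and Vetterli \cite{GDV} formulated this problem as the \emph{distributed KLT}. In this paper we determine its complexity in the smallest nontrivial network, that of two sensors.

Two modes of operation are of interest. 1) \emph{One-shot:} each sample is compressed separately, and the design is a finite-dimensional nonconvex problem. 2) \emph{Block:} each sensor applies one linear map to $\ell$ consecutive samples, with the number of measurements per sample held fixed. The limit $\ell\to\infty$ is the counterpart, for linear compression, of a distortion-rate function.

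Earlier work has mainly concerned local methods. With one encoder fixed, the best choice of the other is explicit, and alternating between the two gives an iteration that need not reach the global optimum \cite{GDV}. Related iterations, optimality conditions and solvable special cases appear in \cite{SGL,RV,NMB}, and multi-hop networks are treated in \cite{GG}. The closest negative result is due to Luo, Giannakis and Zhang \cite{LGZ}, who proved NP-hardness of linear decentralized estimation in a general sensor network. We know of no earlier hardness result for two encoders, and of no characterization of the block limit. Uncomputability was recently shown for a different quantity, the Shannon capacity of Gaussian networks with many users \cite{Net}.

Our contributions are the following.
\begin{itemize}
\item We embed any system of two-variable constraints in a pair of sources. For every $\ell$ at once, the optimal distortion at block length $\ell$ reveals how well the constraints can be satisfied by $\ell\times\ell$ projections.
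\item We deduce that the one-shot problem is NP-hard to approximate within a constant factor, and that approximating the block limit within the same factor is undecidable. Both statements hold for arbitrarily weak correlation and for covariances close to the identity.
\item We show that, for weak correlation, no algorithm improves on the order of the guarantee obtained by ignoring the correlation. In the one-shot case this refers to polynomial-time algorithms and assumes $\mathrm{P}\ne\mathrm{NP}$.
\end{itemize}

Section~\ref{sec:form} describes the model. Section~\ref{sec:main} contains the reduction and the main theorem, Section~\ref{sec:noise} treats noisy channels, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Problem Formulation}\label{sec:form}

\emph{Notation:} Matrices are real. We write $\ip{A}{B}=\tr(A^TB)$, and $|A|$, $\|A\|$, $\|A\|_1$ for the Frobenius, operator and trace norms. Projections are orthogonal projections. A \emph{reflection} is a symmetric matrix whose square is $I$. For symmetric $V$, the reflection $\sgn V$ is defined spectrally, with $\sgn 0=1$. If $V$ is $d\times d$ with $\|V\|\le1$ and $O$ is an orthogonal polar factor of $V$ (such as $\sgn V$ for symmetric $V$), then
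\begin{equation}\label{eq:polar}
|V-O|^2\le d-|V|^2,
\end{equation}
because $(1-\zeta)^2\le1-\zeta^2$ for every singular value $\zeta\in[0,1]$.

\subsection{Source Model}
Sensor $i\in\{1,2\}$ observes $x_i\in\mathbb R^p$. The vector $x=(x_1,x_2)$ is zero-mean Gaussian with known covariance $\Sigma\succ0$. We call the source \emph{$\rho$-equicorrelated} if
\begin{equation}\label{eq:source}
\Sigma=\begin{bmatrix}M_1^2&\rho M_1M_2\\ \rho M_2M_1&M_2^2\end{bmatrix}
\end{equation}
for symmetric positive definite $M_1,M_2$. Equivalently, $x_i=M_iy_i$, where $y_1,y_2$ are white and $\mathbb E[y_1y_2^T]=\rho I$. All canonical correlations then equal $\rho$. We write $W_i\triangleq M_i^2$.

\subsection{Distributed Linear Compression}
Sensor $i$ sends $C_ix_i$, where $C_i\in\mathbb R^{k_i\times p}$. The FC forms the conditional mean $\widehat x$ of $x$, which is linear in the messages. The optimal one-shot distortion is
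\begin{equation}
D_1\triangleq\inf_{C_1,C_2}\mathbb E\,|x-\widehat x|^2 .
\end{equation}
Extra measurements cannot hurt, so each $C_i$ may be taken to have rank $k_i$.

\subsection{Block Processing}
With $\ell$ independent samples, the covariance is $\Sigma\otimes I_\ell$ and sensor $i$ sends $\ell k_i$ measurements. Let $D_\ell$ be the optimal distortion of this problem divided by $\ell$. The sequence $\ell D_\ell$ is subadditive, and hence
\begin{equation}
D_\infty\triangleq\lim_{\ell\to\infty}D_\ell=\inf_\ell D_\ell .
\end{equation}
At block length $\ell$, every fixed matrix $B$ is to be read as $B\otimes I_\ell$.

\subsection{Problem Statement}
An algorithm \emph{approximates $D$ within a factor $1+\epsilon$} if, given a rational $\Sigma$ and $k_1,k_2$, it outputs a rational number in $[D,(1+\epsilon)D]$. We ask which factors are attainable 1) for $D_1$ in polynomial time, and 2) for $D_\infty$ in any finite time. Hardness of approximating $D_1$ implies hardness of finding near-optimal encoders, since the distortion of given rational encoders is easy to evaluate.

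\subsection{Solution Methodology}
For a white equicorrelated source with $k_1=k_2=p/2$, the sensors should describe orthogonal halves of the space, and every such splitting is optimal. We break this tie in two stages. A first perturbation of the variances reduces the optimal splittings to a family described by $15$ orthogonal matrices. A much smaller perturbation then assigns them a quadratic cost of our choice. All error bounds are independent of the dimension, so one source serves every block length.

The first stage uses the algebra of two projections \cite{Halmos,ASS}, and its extremal structure is related to the equality case of the Bloomfield--Watson inequality \cite{BW}. To fit many variables into one matrix we use property (T), as in the construction of expanders \cite{Margulis}. Expressing the value of a nonlocal game by a penalized trace formula follows Goldbring and Hart \cite{GH}. See \cite{DJ} for a related reduction to second moments of unitary matrices.

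\section{Main Results}\label{sec:main}

\subsection{Explicit formulation in terms of two projections}
For an equicorrelated source, sending $C_ix_i$ is equivalent to sending $P_iy_i$, where $P_i$ projects onto the row space of $C_iM_i$. Every projection of rank $k_i$ arises in this way. Define
\begin{equation}
Q_i\triangleq I-P_i,\qquad Z\triangleq P_1+P_2-I,\qquad R\triangleq(I-\rho^2Z^2)^{-1}.
\end{equation}

\begin{proposition}\label{prop:formula}
The distortion of the pair $(P_1,P_2)$ is $(1-\rho^2)J$, where
\begin{equation}\label{eq:J}
J=\tr\big[(W_1Q_1+W_2Q_2)R\big].
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:formula}.
\end{IEEEproof}

In particular, if $k_1=k_2=p/2$ and $\|W_i-I\|\le1/2$, the choice $P_2=I-P_1$ gives
\begin{equation}\label{eq:Dup}
D_\ell\le\tfrac32(1-\rho^2)p\qquad\text{for all }\ell .
\end{equation}

\subsection{Separate transforms}
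Let $\Ds$ be the distortion when each $x_i$ is compressed and reconstructed by its own KLT. It is the sum, over $i=1,2$, of the $p-k_i$ smallest eigenvalues of $\operatorname{Cov}(x_i)$.

\begin{proposition}\label{prop:sep}
For any source whose canonical correlations are at most $\rho$,
\begin{equation}
(1-\rho^2)\Ds\le D_\infty\le D_1\le\Ds .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Only the first inequality needs proof. At block length $\ell$, write $\widehat x_1=F_1x_1+F_2x_2$, where $F_1$ has rank at most $\ell k_1$. Since $\operatorname{Cov}(x_1|x_2)\succeq(1-\rho^2)\operatorname{Cov}(x_1)$,
\[
\mathbb E|x_1-\widehat x_1|^2\ge\tr\big[(I-F_1)\operatorname{Cov}(x_1|x_2)(I-F_1)^T\big]\ge(1-\rho^2)\,\mathbb E|x_1-F_1x_1|^2 .
\]
By optimality of the KLT, the last expectation is at least $\ell$ times the first sensor's contribution to $\Ds$. The same argument applies to $x_2$.
\end{IEEEproof}

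\subsection{Constraint systems}
A \emph{constraint system} over the alphabet $\{1,\dots,t\}$ is a list of triples $(u_e,v_e,\mathcal R_e)$, $e=1,\dots,N_0$. Here $u_e,v_e$ are variables and $\mathcal R_e\subseteq\{1,\dots,t\}^2$ is the set of permitted pairs. An \emph{$\ell$-dimensional assignment} gives each variable $u$ projections $F^u_1,\dots,F^u_t$ on $\mathbb R^\ell$ that sum to $I$. Define
\begin{equation}
\val_\ell\triangleq\max_F\frac1{N_0\ell}\sum_{e=1}^{N_0}\sum_{(a,b)\in\mathcal R_e}\tr\big(F_a^{u_e}F_b^{v_e}\big),\qquad \val_\infty\triangleq\sup_\ell\val_\ell .
\end{equation}
Thus $\val_1$ is the largest fraction of constraints that an ordinary assignment satisfies. We use two known results.

\begin{fact}[PCP theorem \cite{ALMSS}, in the form of \cite{Dinur}]\label{fact:pcp}
There are $t$ and $\epsilon_0>0$ such that it is NP-hard to distinguish $\val_1=1$ from $\val_1\le1-\epsilon_0$.
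\end{fact}

\begin{fact}[$\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, with answers of constant length \cite{Dong}]\label{fact:re}
There are $t$, $\epsilon_0>0$ and an algorithm that maps each Turing machine to a constraint system, such that $\val_\infty=1$ if the machine halts and $\val_\infty\le1-\epsilon_0$ otherwise.
\end{fact}

Fact~\ref{fact:re} is usually stated for the synchronous quantum value of a nonlocal game. It holds even for graph $3$-coloring \cite{CM,Harris}. That value is defined by complex projections and a rational distribution on constraints. It equals $\val_\infty$ once $\mathbb C^\ell$ is regarded as $\mathbb R^{2\ell}$ and the distribution is written as a list with repetitions.

\subsection{Embedding a constraint system in a source}
We say that a sequence $(f_\ell)$ \emph{tracks} $(f'_\ell)$ with \emph{gain} $\beta>0$ and \emph{tolerance} $\delta$ if there is an \emph{offset} $\omega$ such that
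\begin{equation}
|f_\ell-\omega-\beta f'_\ell|\le\delta\beta\qquad\text{for every }\ell\ge1 .
\end{equation}
If, in addition, $(f'_\ell)$ tracks $(f''_\ell)$ with gain $\beta'$ and tolerance $\delta'$, then $(f_\ell)$ tracks $(f''_\ell)$ with gain $\beta\beta'$ and tolerance $\delta'+\delta/\beta'$. We connect $\val_\ell$ to $D_\ell$ through three intermediate problems, all with rational data.

\subsubsection{Many reflections}
Given indices $i_e,j_e\in\{1,\dots,n\}$ and numbers $\alpha_e,\alpha'_e\in[-1,1]$ for $e=1,\dots,N$, let
\begin{equation}\label{eq:q}
q_\ell\triangleq\max_{s_1,\dots,s_n}\frac1{N\ell}\sum_{e=1}^N\big[\alpha_e\tr(s_{i_e}s_{j_e})+\alpha'_e\tr(s_{i_e})\big],
\end{equation}
where the $s_j$ are reflections of $\mathbb R^\ell$.

\subsubsection{One reflection}
Given $m\times m$ matrices $B_0,\dots,B_7,B'_1,\dots,B'_7$ of operator norm at most $1$, let
\begin{equation}\label{eq:h}
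H(S)\triangleq\tr(B_0S)+\sum_{e=1}^7\tr(B_eSB'_eS),\qquad h_\ell\triangleq\max_S\frac{H(S)}{m\ell},
\end{equation}
where $S$ is a reflection of $\mathbb R^m\otimes\mathbb R^\ell$.

\subsubsection{One anti-diagonal reflection}
Let $p=30m$, and divide $p\ell\times p\ell$ matrices into blocks of size $m\ell$, indexed by $a,b\in\{\pm1,\dots,\pm15\}$. The blocks with $a+b=0$ form the \emph{anti-diagonal}. Given symmetric $p\times p$ matrices $K,T$ of operator norm at most $1$, with $K$ vanishing on the anti-diagonal, let
\begin{equation}\label{eq:g}
G(X)\triangleq\tfrac12|K|^2+\tfrac12\tr(KXKX)+\tr(TX),\qquad g_\ell\triangleq\max_A\frac{G(A)}{p\ell},
\end{equation}
where $A$ is a reflection supported on the anti-diagonal.

In the next four propositions, $t$, $\delta>0$ and the rational $\rho\in(0,1)$ are fixed. Each conversion runs in polynomial time and also outputs its gain and offset, which are rational.

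\begin{proposition}\label{prop:q}
A constraint system can be converted into an instance of \eqref{eq:q} such that $q_\ell$ tracks $\val_\ell$ with tolerance $\delta$ and a gain depending only on $t$ and $\delta$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:q}.
\end{IEEEproof}

\begin{proposition}\label{prop:h}
An instance of \eqref{eq:q} can be converted into an instance of \eqref{eq:h} such that $h_\ell$ tracks $q_\ell$ with tolerance $\delta$ and a gain bounded below by a positive function of $\delta$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:h}.
\end{IEEEproof}

\begin{proposition}\label{prop:g}
An instance of \eqref{eq:h} can be converted into an instance of \eqref{eq:g} such that $g_\ell$ tracks $h_\ell$ with tolerance $\delta$ and a gain depending only on $\delta$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:g}.
\end{IEEEproof}

\begin{proposition}\label{prop:D}
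An instance of \eqref{eq:g} can be converted into a $\rho$-equicorrelated source, with rational $M_i$, $\|W_i-I\|\le\rho^2/2$ and $k_1=k_2=p/2$, such that $-D_\ell/(\rho^2(1-\rho^2)p)$ tracks $g_\ell$ with tolerance $\delta$ and a gain depending only on $\delta$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:D}.
\end{IEEEproof}

Apply these conversions in order, with tolerances $\delta/4$, $\delta\beta_1/4$, $\delta\beta_1\beta_2/4$ and $\delta\beta_1\beta_2\beta_3/4$, where $\beta_i$ is the lower bound on the gain of the $i$th conversion. The composition rule gives the following result.

\begin{theorem}\emph{(Block length as matrix dimension)}\label{thm:embed}
For all $t$ and $\delta>0$ there is $c>0$ with the following property. For every rational $\rho\in(0,1)$, a polynomial-time algorithm maps each constraint system to a source as in Proposition~\ref{prop:D} and to rationals $\omega$ and $\beta\ge c\rho^2(1-\rho^2)p$ such that
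\begin{equation}\label{eq:embed}
\big|D_\ell-(\omega-\beta\,\val_\ell)\big|\le\delta\beta\qquad\text{for }\ell=1,2,\dots,\infty .
\end{equation}
\end{theorem}

The case $\ell=\infty$ follows from the finite cases by taking the infimum over $\ell$.

\emph{Example 1:} Consider the $2$-coloring of a triangle, for which $\val_1=2/3$. With $s_u=F^u_1-F^u_2$, the edge $uv$ has value $\frac12(1-\tr(s_us_v)/\ell)$. Three reflections of the plane with axes $60^\circ$ apart give $\val_2\ge3/4$. For $\delta<1/24$, the corresponding source has $D_2<D_1$. Joint processing therefore helps even though the samples are independent.

\subsection{Hardness and uncomputability}

\begin{theorem}\emph{(Complexity of the two-terminal distributed KLT)}\label{thm:main}
There is an absolute constant $\gamma>0$ such that the following holds for every rational $\rho\in(0,1)$, already for $\rho$-equicorrelated sources with $\|W_i-I\|\le\rho^2/2$ and $k_1=k_2=p/2$.
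\begin{enumerate}
\item Approximating $D_1$ within a factor $1+\gamma\rho^2$ is NP-hard.
\item No algorithm approximates $D_\infty$ within a factor $1+\gamma\rho^2$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For the first claim, take $\ell=1$ and the constants of Fact~\ref{fact:pcp}. For the second, take $\ell=\infty$ and those of Fact~\ref{fact:re}. We may assume that $\epsilon_0$ is rational. Apply Theorem~\ref{thm:embed} with $\delta=\epsilon_0/4$. Then
\begin{align*}
\val_\ell=1&\ \Longrightarrow\ D_\ell\le\omega-\beta+\tfrac14\epsilon_0\beta,\\
\val_\ell\le1-\epsilon_0&\ \Longrightarrow\ D_\ell\ge\omega-\beta+\tfrac34\epsilon_0\beta .
\end{align*}
By \eqref{eq:Dup}, an approximation within $1+\gamma\rho^2$ exceeds $D_\ell$ by at most $\frac32\gamma\rho^2(1-\rho^2)p\le3\gamma\beta/(2c)$. If $\gamma<c\epsilon_0/3$, it separates the two cases. Neither $c$ nor $\epsilon_0$ depends on $\rho$.
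\end{IEEEproof}

Together, Proposition~\ref{prop:sep} and Theorem~\ref{thm:main} place the best attainable factor between $1+\gamma\rho^2$ and $1/(1-\rho^2)$. The second claim also excludes any single-letter formula for $D_\infty$ that can be evaluated to a prescribed accuracy, whether or not it involves time sharing.

\begin{corollary}\label{cor:length}
No computable function assigns to each source of Theorem~\ref{thm:main} a block length $\ell$ with $D_\ell\le(1+\gamma\rho^2/2)D_\infty$.
\end{corollary}
\begin{IEEEproof}
By Proposition~\ref{prop:formula}, each $D_\ell$ is the positive minimum of a rational function on a compact semialgebraic set. It can therefore be computed to any relative accuracy. Such a function would then yield an algorithm that contradicts Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Transmission over Noisy Channels}\label{sec:noise}

Suppose that each measurement is received in independent Gaussian noise of unit variance, and that each sensor may use average power $\snr$ per measurement. Let $D_\ell(\snr)$ be the optimal distortion per sample of linear encoders, and let $D_\infty(\snr)$ be its infimum over $\ell$.

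\begin{corollary}\label{cor:noise}
For every rational $\rho\in(0,1)$ and every fixed $\snr$ above a threshold depending only on $\rho$, both claims of Theorem~\ref{thm:main} hold for $D_1(\snr)$ and $D_\infty(\snr)$, with $\gamma/2$ in place of $\gamma$.
\end{corollary}
\begin{IEEEproof}
Noise cannot reduce the distortion, so $D_\ell(\snr)\ge D_\ell$. Conversely, take optimal noiseless projections, and let $z$ consist of orthonormal coordinates of $P_1y_1$ and of $P_2y_2$. The entries of $z$ have unit variance, and $\operatorname{Cov}(z)\succeq(1-\rho)I$. The noiseless decoder $\widehat x=\Psi z$ thus satisfies
\[
(1-\rho)|\Psi|^2\le\mathbb E|\widehat x|^2\le3p\ell .
\]
Sending $\sqrt{\snr}\,z$ and decoding with $\Psi/\sqrt{\snr}$ gives $D_\ell(\snr)\le D_\ell+3p/((1-\rho)\snr)$. By Proposition~\ref{prop:sep}, $D_\ell\ge(1-\rho^2)p/2$. Hence $D_\ell(\snr)/D_\ell\to1$ as $\snr\to\infty$, uniformly in $\ell$ and in the source.
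\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We determined the complexity of linear distributed compression with two sensors. One-shot design is NP-hard to approximate within a constant factor, and approximating the block limit within that factor is undecidable. For weakly correlated sources, separate KLTs give a guarantee of the optimal order. Our constant $\gamma$ is very small, and the sharp constant and the behavior of the threshold as $\rho\to1$ remain to be found. The results concern linear encoders. They do not decide whether the rate-distortion region of two vector Gaussian sources under arbitrary codes is computable.

\appendices

\section{Proof of Proposition \ref{prop:formula}}\label{app:formula}

Write $y_2=\rho y_1+\sqrt{1-\rho^2}\,w$, where $w$ is white and independent of $y_1$. The FC knows $P_1y_1$, which is independent of $(Q_1y_1,w)$. Subtracting its contribution from the second message leaves
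\[
\rho P_2Q_1y_1+\sqrt{1-\rho^2}\,P_2w .
\]
The posterior precision of $Q_1y_1$, as an operator on the range of $Q_1$, is therefore $I+\frac{\rho^2}{1-\rho^2}Q_1P_2Q_1$.

Since $Z=P_2-Q_1$, we have $Z^2Q_1=Q_1-Q_1P_2Q_1$. This matrix is symmetric, so $Z^2$ commutes with $Q_1$. The precision thus equals $(I-\rho^2Z^2)/(1-\rho^2)$ on the range of $Q_1$, and the error covariance of $y_1$ is $(1-\rho^2)Q_1R$. By symmetry, that of $y_2$ is $(1-\rho^2)Q_2R$. Weighting by $W_1$ and $W_2$ gives \eqref{eq:J}.

\section{Proof of Proposition \ref{prop:q}}\label{app:q}

We need a quantitative form of a standard stability property (compare \cite{KPS}).

\begin{lemma}\label{lem:round}
Let $E_1,\dots,E_t$ be projections on $\mathbb R^\ell$, and let $\theta=|\sum_aE_a-I|/\sqrt\ell$. There are projections $F_1,\dots,F_t$ that sum to $I$ and satisfy $\|E_a-F_a\|_1\le3(\theta+\sqrt\theta)\ell$.
\end{lemma}
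\begin{IEEEproof}
We have $\|\sum_aE_a-I\|_1\le\theta\ell$, so the sum of the ranks differs from $\ell$ by at most $\theta\ell$. Let the columns of $V_a$ be an orthonormal basis of the range of $E_a$. Delete columns or append zero columns, at most $\theta\ell$ in all, until $V=[V_1,\dots,V_t]$ is square. Then
\[
\|E_a-V_aV_a^T\|_1\le\theta\ell,\qquad\|VV^T-I\|_1\le2\theta\ell .
\]
Let $O=[O_1,\dots,O_t]$ be an orthogonal polar factor of $V$, partitioned in the same way. Since $(\zeta-1)^2\le|\zeta^2-1|$ for $\zeta\ge0$, we have $|V-O|^2\le2\theta\ell$. The projections $F_a=O_aO_a^T$ sum to $I$, and
\[
\|V_aV_a^T-F_a\|_1\le(|V_a|+|O_a|)\,|V_a-O_a|\le2\ell\sqrt{2\theta}.
\]
The triangle inequality completes the proof.
\end{IEEEproof}

Introduce a reflection $s_{u,a}$ for each variable $u$ and letter $a$. Put $E^u_a=(I+s_{u,a})/2$ and $\theta_u=|\sum_aE_a^u-I|/\sqrt\ell$. Choose an integer $\lambda=\lambda(t,\delta)$ such that
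\[
3t^2(\theta+\sqrt\theta)-\lambda\theta^2\le\delta/2\qquad\text{for all }\theta\ge0,
\]
and consider
\begin{equation}\label{eq:pen}
\frac1{N_0}\sum_{e=1}^{N_0}\Big[\frac1\ell\sum_{(a,b)\in\mathcal R_e}\tr(E_a^{u_e}E_b^{v_e})-\lambda\theta_{u_e}^2-\lambda\theta_{v_e}^2\Big].
\end{equation}
An assignment incurs no penalty, so the maximum of \eqref{eq:pen} is at least $\val_\ell$. Conversely, apply Lemma~\ref{lem:round} to every variable. For projections,
\[
|\tr(EE')-\tr(FF')|\le\|E-F\|_1+\|E'-F'\|_1 .
\]
Each bracket therefore exceeds the value of its constraint under the rounded assignment by at most $\delta$. The maximum of \eqref{eq:pen} thus lies in $[\val_\ell,\val_\ell+\delta]$.

For some integer $N_1=N_1(t,\lambda)$, each bracket expands into a constant independent of $\ell$ and at most $N_1$ monomials $\tr(ss')/\ell$ or $\tr(s)/\ell$, with coefficients at most $N_1$ in absolute value. Pad each bracket to exactly $N_1$ monomials using zero coefficients, and divide all coefficients by $N_1$. The result is an instance of \eqref{eq:q} with $N=N_0N_1$, for which $q_\ell$ tracks $\val_\ell$ with gain $N_1^{-2}$ and tolerance $\delta$.

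\section{Proof of Proposition \ref{prop:h}}\label{app:h}

The group $\mathrm{SL}_3(\mathbb Z)$ is generated by the six elementary matrices $\sigma_1,\dots,\sigma_6$ with a single off-diagonal entry equal to $1$. It has Kazhdan's property (T) \cite{BHV}. That is, there is $\kappa\in(0,1]$ such that, for every orthogonal representation $\varphi$ and every vector $v$,
\begin{equation}\label{eq:T}
\sum_{e=1}^6|\varphi(\sigma_e)v-v|^2\ge\kappa^2|v-\bar v|^2,
\end{equation}
where $\bar v$ is the projection of $v$ onto the invariant vectors.

\emph{Construction.} Discard unused variables, so that $n\le2N$. Let $d_j\ge1$ be the number of occurrences of $j$ among the $2N$ indices $i_e,j_e$. Let $r=(c_0N^2)^2$, where $c_0$ is a large absolute integer. By the prime number theorem, each interval $[\sqrt{d_jr},2\sqrt{d_jr}]$ contains at least $2N$ primes. Choose a prime $\nu_j$ from the $j$th interval, with all choices distinct.

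Let $\Omega_j$ be the set of points of the projective plane over $\mathbb F_{\nu_j}$. Its size $\nu_j^2+\nu_j+1$ lies in $[d_jr,8d_jr]$. The disjoint union of the $\Omega_j$ therefore has size $m\le16Nr$, which is polynomial in $N$. Let $\pi$ be the permutation representation of $\mathrm{SL}_3(\mathbb Z)$ on this union. Let $\Pi_j$ project onto the vectors that are supported on $\Omega_j$ and have sum zero. Then $\Pi=\sum_j\Pi_j$ commutes with $\pi$ and has rank $m_0=m-n$.

Give each occurrence of $j$ its own set of $r$ points in $\Omega_j$, with all these sets disjoint. Let $\Gamma=I_r-\frac1r\mathbf 1\mathbf 1^T$. Let $\Xi_e$ be the $m\times r$ matrix that equals $\Gamma$ on the rows given to the occurrence $i_e$ and vanishes elsewhere. Define $\Xi'_e$ in the same way for $j_e$. For a rational $\mu\in(0,1]$, set
\begin{gather*}
B_e=\pi(\sigma_e)\Pi,\qquad B'_e=B_e^T\qquad(e=1,\dots,6),\\
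B_7=\mu\sum_{e=1}^N\alpha_e\Xi_e\Xi_e'^T,\qquad B'_7=\sum_{e=1}^N\Xi'_e\Xi_e^T,\qquad B_0=\mu\sum_{e=1}^N\alpha'_e\Xi_e\Xi_e^T .
\end{gather*}
Each of these matrices $B$ is rational, has operator norm at most $1$, and satisfies $B=\Pi B\Pi$. Hence $H(S)=H(S_0)$, where $S_0=\Pi S\Pi$.

\emph{Lower bound.} Given reflections $s_j$, let $\widetilde S=\sum_j\Pi_j\otimes s_j$. This is $\Pi S\Pi$ for the reflection $S=\bigoplus_jI_{\Omega_j}\otimes s_j$. The columns of $\Xi_e$ lie in the range of $\Pi_{i_e}$, so $\widetilde S(\Xi_e\otimes I)=\Xi_e\otimes s_{i_e}$, and likewise for $\Xi'_e$. Since the row sets are disjoint and $\tr\Gamma=r-1$,
\begin{equation}\label{eq:Hideal}
H(\widetilde S)=6m_0\ell+\mu(r-1)\sum_{e=1}^N\big[\alpha_e\tr(s_{i_e}s_{j_e})+\alpha'_e\tr(s_{i_e})\big].
\end{equation}

\emph{Upper bound.} The group $\mathrm{SL}_3(\mathbb Z)$ maps onto $\mathrm{SL}_3(\mathbb F_{\nu_i})\times\mathrm{SL}_3(\mathbb F_{\nu_j})$ for $i\ne j$. This follows from the Chinese remainder theorem, applied to powers of the generators. The group is therefore transitive on $\Omega_i\times\Omega_j$, and it is doubly transitive on each $\Omega_j$. Consequently, a matrix $V=\Pi V\Pi$ is invariant under conjugation by $\pi\otimes I_\ell$ exactly when $V=\sum_j\Pi_j\otimes v_j$.

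Let $S$ be any reflection, and let $V$ be the average of the conjugates of $S_0$ over the finite group $\pi(\mathrm{SL}_3(\mathbb Z))$. This is the projection of $S_0$ onto the invariant matrices. Its blocks $v_j$ are symmetric with $\|v_j\|\le1$. Form $\widetilde S$ from $s_j=\sgn v_j$, and put $\varepsilon=|S_0-\widetilde S|$. Orthogonality and \eqref{eq:polar} give
\[
\varepsilon^2=|S_0-V|^2+|V-\widetilde S|^2\le2|S_0-V|^2+m_0\ell-|S_0|^2 .
\]
Also $|S_0|^2\le m_0\ell$. Applying \eqref{eq:T} to the conjugation action, we obtain
\[
6m_0\ell-\sum_{e=1}^6\tr(B_eSB'_eS)=6\big(m_0\ell-|S_0|^2\big)+\frac12\sum_{e=1}^6\big|\pi(\sigma_e)S_0\pi(\sigma_e)^T-S_0\big|^2\ge\frac{\kappa^2\varepsilon^2}4 .
\]
Replacing $S_0$ by $\widetilde S$ changes the sum of the other two terms of $H$ by at most $3\mu\sqrt{m\ell}\,\varepsilon$. Therefore
\[
H(S)\le H(\widetilde S)+3\mu\sqrt{m\ell}\,\varepsilon-\frac{\kappa^2\varepsilon^2}4\le H(\widetilde S)+\frac{9\mu^2}{\kappa^2}m\ell .
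\]

Combining this with \eqref{eq:Hideal},
\[
0\le h_\ell-\frac{6m_0}m-\beta q_\ell\le\frac{9\mu^2}{\kappa^2},\qquad\text{where }\beta=\frac{\mu(r-1)N}m\ge\frac\mu{32}.
\]
The tolerance is at most $288\mu/\kappa^2$. It suffices to fix $\mu\le\delta\kappa^2/288$.

\section{Proof of Proposition \ref{prop:g}}\label{app:g}

An anti-diagonal reflection has blocks $A_{a,-a}=U_a$, where $U_1,\dots,U_{15}$ are arbitrary orthogonal matrices and $U_{-a}=U_a^T$. Thus
\begin{equation}\label{eq:KAKA}
\tr(KAKA)=\sum_{a,b}\tr\big(K_{a,b}U_bK_{-b,-a}U_a^T\big).
\end{equation}
For $|a|\ne|b|$, let the \emph{coupling} $(a,b;B,B')$ be the symmetric matrix with blocks $B$, $B^T$, $B'$, $B'^T$ at positions $(a,b)$, $(b,a)$, $(-b,-a)$, $(-a,-b)$, respectively. Its norm is $\max(\|B\|,\|B'\|)$. In a sum of couplings at distinct positions, it contributes $4\tr(BU_bB'U_a^T)$ to \eqref{eq:KAKA}.

Fix an integer $\lambda\ge28/\delta$. Let $K^0$ be the sum of the $35$ couplings
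\[
(2e-1,2e;B_e,B'_e)\quad(e=1,\dots,7),\qquad(a,\pm15;\lambda I,I)\quad(a=1,\dots,14).
\]
Their positions are distinct and avoid the anti-diagonal. Let $T^0$ have blocks $B_0$ at $(-1,1)$ and $B_0^T$ at $(1,-1)$, and vanish elsewhere. With $\Lambda=35\lambda$, the matrices $K=K^0/\Lambda$ and $T=T^0/\Lambda^2$ have norm at most $1$. Writing $V=(U_{15}+U_{15}^T)/2$, we get $G(A)=\frac12|K|^2+2H'/\Lambda^2$, where
\[
H'=\tr(B_0U_1)+\sum_{e=1}^7\tr\big(B_eU_{2e}B'_eU_{2e-1}^T\big)+2\lambda\sum_{a=1}^{14}\ip{U_a}{V}.
\]

If every $U_a$ equals the same reflection $S$, then $H'=H(S)+28\lambda m\ell$. For general $U_a$, put $S=\sgn V$ and $\varepsilon_a=|U_a-S|$. By \eqref{eq:polar},
\[
2m\ell-2\ip{U_a}{V}=|U_a-V|^2+m\ell-|V|^2\ge|U_a-V|^2+|V-S|^2\ge\tfrac12\varepsilon_a^2 .
\]
Each $U_a$ with $1\le a\le14$ occurs in at most two of the first eight terms of $H'$. Hence
\[
H'-H(S)-28\lambda m\ell\le\sum_{a=1}^{14}\Big(2\sqrt{m\ell}\,\varepsilon_a-\frac\lambda2\varepsilon_a^2\Big)\le\frac{28m\ell}\lambda .
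\]
Since $p=30m$, the sequence $g_\ell$ tracks $h_\ell$ with gain $1/(15\Lambda^2)$ and tolerance $28/\lambda\le\delta$.

\section{Proof of Proposition \ref{prop:D}}\label{app:D}

Let $\Delta$ be the diagonal matrix with blocks $\Delta_{a,a}=aI$, so that $\|\Delta\|=15$ and $\tr\Delta=0$. Define the self-adjoint map
\[
\mathcal A(X)\triangleq\tfrac12(\Delta X+X\Delta),\qquad\text{that is,}\quad\mathcal A(X)_{a,b}=\tfrac{a+b}2X_{a,b}.
\]
For a small rational $\tau>0$, put $\eta=\tau^3$ and
\begin{equation}\label{eq:W}
L=2\tau\mathcal A(K)+\tau^2T,\qquad W_{1}=I+2\rho^2\eta\Delta+\rho^2\eta^2L,\qquad W_{2}=I+2\rho^2\eta\Delta-\rho^2\eta^2L .
\end{equation}
We take $\tau$ below an absolute constant, so that $\|L\|\le1$ and $\|W_i-I\|\le31\rho^2\eta\le\rho^2/4$. Rational square roots are obtained in the last step.

Every constant implicit in $O(\cdot)$ below is absolute. In particular, it does not depend on $p$, $\rho$, $K$ or $T$. Passing to block length $\ell$ replaces $\Delta,K,T$ by their tensor products with $I_\ell$, which satisfy the same hypotheses. It therefore suffices to treat $\ell=1$.

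\subsection{Describing a pair of projections by a reflection}

\begin{lemma}\label{lem:pair}
Let $P_1,P_2$ be projections of rank $p/2$, and let $Y=P_1-P_2$. There is a reflection $X$ with
\begin{equation}\label{eq:XZ}
XZ=-ZX,\qquad Y=X(I-Z^2)^{1/2}.
\end{equation}
Conversely, let $X$ be a reflection of trace zero, and let $Z$ be a symmetric matrix with $\|Z\|\le1$ that anticommutes with $X$. Define $Y$ by \eqref{eq:XZ}. Then $(I+Z\pm Y)/2$ are projections of rank $p/2$.
\end{lemma}
\begin{IEEEproof}
Direct multiplication gives $YZ=-ZY$ and $Y^2+Z^2=I$. The kernel of $Y$ is thus the sum of the eigenspaces of $Z$ for $+1$ and $-1$. On its orthogonal complement, set $X=Y(I-Z^2)^{-1/2}$. This is a reflection that anticommutes with $Z$, so $Z$ has trace zero there. Since $\tr Z=0$, the eigenspaces for $\pm1$ have equal dimension, and we let $X$ exchange them.

For the converse, $Z\pm Y$ is symmetric with square $I$, so both matrices are projections. Their ranks stay constant as $Z$ is scaled continuously to zero. At $Z=0$ they are $(I\pm X)/2$, which have rank $p/2$.
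\end{IEEEproof}

\subsection{The first perturbation}
Take any pair of rank $p/2$, with $X$ as in Lemma~\ref{lem:pair}. We have $Q_1+Q_2=I-Z$, $Q_1-Q_2=-Y$ and $R=I+\rho^2Z^2R$. Also $\tr(ZR)=0$, because conjugation by $X$ changes the sign of $ZR$. Substituting \eqref{eq:W} into \eqref{eq:J} gives
\[
\frac{J-p}{\rho^2}=\tr(Z^2R)-2\eta\ip\Delta Z-\eta^2\ip LY+\rho^2\tr\big[\big(2\eta\Delta(I-Z)-\eta^2LY\big)Z^2R\big].
\]
Since $Z^2R\succeq0$, the last term is at most $61\eta\tr(Z^2R)$ in absolute value. Moreover,
\[
|\ip L{X-Y}|\le\tr\big[I-(I-Z^2)^{1/2}\big]\le|Z|^2\le\tr(Z^2R).
\]
Let $\Delta_X=(\Delta-X\Delta X)/2$, the projection of $\Delta$ onto the matrices that anticommute with $X$. Then $\ip\Delta Z=\ip{\Delta_X}Z$, and so
\begin{equation}\label{eq:expand}
\frac{J-p}{\rho^2}=(1+\xi)\tr(Z^2R)-2\eta\ip{\Delta_X}Z-\eta^2\ip LX\qquad\text{for some }|\xi|\le62\eta .
\end{equation}
Since $\Delta-\Delta_X=X\mathcal A(X)$ is orthogonal to $\Delta_X$, we have $|\Delta_X|^2=|\Delta|^2-|\mathcal A(X)|^2\le225p$. Define
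\[
\Phi(X)\triangleq|\mathcal A(X)|^2-\ip LX .
\]
Using $\tr(Z^2R)\ge|Z|^2$ in \eqref{eq:expand} and completing the square,
\begin{equation}\label{eq:Jlow}
\frac{J-p}{\rho^2\eta^2}\ge-\frac{|\Delta_X|^2}{1-62\eta}-\ip LX\ge\Phi(X)-|\Delta|^2-O(\eta)p .
\end{equation}

Conversely, let $X$ be any reflection of trace zero, and apply Lemma~\ref{lem:pair} with $Z=\eta\Delta_X$. Then $\|Z\|\le15\eta$, so $\tr(Z^2R)=(1+O(\eta^2))|Z|^2$. For this pair, \eqref{eq:expand} gives
\begin{equation}\label{eq:Jup}
\frac{J-p}{\rho^2\eta^2}\le\Phi(X)-|\Delta|^2+O(\eta)p .
\end{equation}

\subsection{The second perturbation}
For a reflection $X$, the matrix $\mathcal A(X)$ commutes with $X$. Hence $\ip K{\mathcal A(X)}=\ip{K_X}{\mathcal A(X)}$, where $K_X=(K+XKX)/2$. Since $G(X)=|K_X|^2+\ip TX$, we obtain the identity
\begin{equation}\label{eq:square}
\Phi(X)=|\mathcal A(X)-\tau K_X|^2-\tau^2G(X).
\end{equation}

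\emph{Lower bound on $\Phi$.} Write $X=X'+X''$, where $X'$ is the anti-diagonal part. Then $|X''|\le2|\mathcal A(X)|$. Replace each block $X_{a,-a}$, $a>0$, by an orthogonal polar factor, and $X_{-a,a}$ by the transpose of that factor. This turns $X'$ into an anti-diagonal reflection $A$. By \eqref{eq:polar}, $|X'-A|^2\le p-|X'|^2=|X''|^2$, so $|X-A|\le\sqrt8\,|\mathcal A(X)|$.

Put $\varepsilon=|\mathcal A(X)-\tau K_X|$, so that $|\mathcal A(X)|\le\varepsilon+\tau\sqrt p$. Since $\|K\|,\|T\|\le1$,
\[
G(X)\le G(A)+2\sqrt p\,|X-A|\le pg_1+6\sqrt p\,(\varepsilon+\tau\sqrt p).
\]
By \eqref{eq:square}, every reflection $X$ therefore satisfies
\begin{equation}\label{eq:Philow}
\Phi(X)\ge\varepsilon^2-6\tau^2\sqrt p\,\varepsilon-6\tau^3p-\tau^2pg_1\ge-\tau^2pg_1-(6\tau^3+9\tau^4)p .
\end{equation}

\emph{Upper bound on $\Phi$.} Let $A$ attain $g_1$. Then $A\Delta=-\Delta A$, so $\mathcal A(A)=0$. Conjugation by $A$ preserves the space of matrices that vanish on the anti-diagonal. This space contains $K_A$, and $\mathcal A$ is invertible on it. Let $E$ be the solution of $\mathcal A(E)=K_A$ in this space. It is symmetric and its blocks have norm at most $2$, so $\|E\|\le60$. Moreover,
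\[
\mathcal A(AEA)=-A\,\mathcal A(E)\,A=-K_A,
\]
and hence $AEA=-E$. It follows that $(A+\tau E)^2=I+\tau^2E^2$, so
\[
X=(A+\tau E)(I+\tau^2E^2)^{-1/2}
\]
is a reflection. By continuity in $\tau$, its trace equals $\tr A=0$.

We have $\|X-A-\tau E\|=O(\tau^2)$. Therefore $\|\mathcal A(X)-\tau K_A\|=O(\tau^2)$, $\|K_X-K_A\|=O(\tau)$ and $G(X)=pg_1+O(\tau)p$. Now \eqref{eq:square} gives
\begin{equation}\label{eq:Phiup}
\Phi(X)\le-\tau^2pg_1+O(\tau^3)p .
\end{equation}

\subsection{Completing the proof}
Combining \eqref{eq:Jlow}, \eqref{eq:Jup}, \eqref{eq:Philow} and \eqref{eq:Phiup} with $\eta=\tau^3$, and restoring the block length,
\begin{equation}\label{eq:final}
-\frac{D_\ell}{\rho^2(1-\rho^2)p}=-\frac1{\rho^2}+\frac{\tau^6}{15}\sum_{a=1}^{15}a^2+\tau^8g_\ell+O(\tau^9).
\end{equation}

It remains to make the source rational. Let
\[
M_i=I+\tfrac12(W_i-I)-\tfrac18(W_i-I)^2 .
\]
This matrix is rational and positive definite, and $\|M_i^2-W_i\|=O(\rho^2\eta^3)$. In particular, $\|M_i^2-I\|\le\rho^2/2$ for small $\tau$. For fixed projections, the distortion is linear and monotone in $W_1,W_2$. Replacing $W_i$ by $M_i^2$ thus multiplies $D_\ell$ by $1+O(\rho^2\tau^9)$. By \eqref{eq:Dup}, this change is absorbed in the error term of \eqref{eq:final}. The gain is $\tau^8$ and the tolerance is $O(\tau)$, so a choice of $\tau$ depending only on $\delta$ proves the proposition.

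\end{document}
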